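\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{notations}{Notations}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dP}{d_{\cP}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\atanh}{atanh}

\begin{document}

\title[Hilbert geometry of polygons and polytopes]
{Hilbert geometry of polygons and polytopes: a proof by signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colbois, Vernicos and Verovic that a convex
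polygon with its Hilbert metric is Lipschitz equivalent to the Euclidean plane.
The proof applies unchanged to polytopes of any dimension. It rests on the fact that
finitely many linear forms have only finitely many sign patterns.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a non-empty bounded open convex subset of $\R^m$, and write $|\cdot|$ for
the Euclidean norm. The line through two distinct points $p,q\in\cC$ leaves $\cC$ at two
points $p'$ and $q'$, which we name so that $p',p,q,q'$ come in this order.
The \emph{Hilbert metric} of $\cC$ is given by
\[
d_{\cC}(p,q):=\frac12\ln\left(\frac{|q-p'|}{|p-p'|}\times\frac{|p-q'|}{|q-q'|}\right)
\quad\text{and}\quad d_{\cC}(p,p):=0 .
\]
Two metric spaces are \emph{Lipschitz equivalent} when there is a bi-Lipschitz
bijection between them.

\medskip

An ellipsoid carries hyperbolic geometry, while a simplex is isometric to a normed
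space \cite{dlH93,Nus88} and is the only domain with this property \cite{FK05}.
Colbois, Vernicos and Verovic \cite[Theorem~3.1]{CVV08} proved that every convex
\emph{polygon} is nevertheless Lipschitz equivalent to the Euclidean plane. They cut the
polygon into triangles, send each triangle onto a sector, and control the Finsler metric
by a long case analysis.

Bernig \cite{Ber09} and Vernicos \cite{Ver15} independently extended the result to
polytopes; see \cite{Ver14} for a survey. Vernicos works with the barycentric
subdivision. Bernig, whose proof is the simplest one known to us, uses the single formula
\[
\Psi(p):=\sum_{i=1}^n \ln(\ell_i(p))\,a_i ,
\]
where the affine functions $\ell_i$ define the polytope and $a_i$ is the gradient
of $\ell_i$. His main task is to bound the differential of $\Psi$ from below.
For simple polytopes, polygons included, he isolates the facets close to the base point
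and estimates the contribution of the others as an error term. For general polytopes he
uses an induction on the dimension, through polyhedral cones, and another on the faces.
He then passes from the infinitesimal bound to the global one by lifting paths.

\medskip

The purpose of this note is to replace all these steps by one scalar product, which
bounds $|\Psi(q)-\Psi(p)|$ from below directly (Theorem~\ref{thm:main}).
No subdivision, localization, induction or Finsler metric is involved, and the Lipschitz
constants obtained depend only on the normals $a_i$.

Here is the idea. The vector $\Psi(q)-\Psi(p)$ is a linear combination of the $a_i$
whose $i$-th coefficient has the sign of $\ip{a_i}{q-p}$. Bernig takes its scalar product
with $q-p$, gets a sum of non-negative terms, and concludes that $\Psi$ is injective.
But the terms remain non-negative if $q-p$ is replaced by any vector giving the same
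signs. This vector can be drawn from a \emph{finite} list fixed in advance, and that
makes the estimate uniform.

\medskip

The map $\Psi$, its upper Lipschitz bound and the positivity of its differential are
taken from \cite{Ber09}. The inequality behind the lower bound
(Proposition~\ref{prop:signs}) is not new either: it is a form of the boundedness of
scaled pseudoinverses, known from Stewart \cite{Ste89} and Todd \cite{Tod90}
(see also \cite{OLe90}), where arguments with sign patterns are familiar. Likewise, the
fact that logarithms preserve sign patterns is a standard tool for injectivity questions
around Birch's theorem \cite{MR12}. Our contribution is to observe that this inequality
contains the whole difficulty of the Lipschitz equivalence. Everything we need is proved
below.

\begin{remark*}
Theorem~3.1 of \cite{CVV08} is stated for one particular piecewise smooth map.
So that this more specific statement is covered too, we end with a short proof of it
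(Theorem~\ref{thm:piecewise}). Theorem~\ref{thm:main} does not depend on that part.
\end{remark*}

\section{Preliminaries}

We need two facts: a formula for the Hilbert metric of a polytope
(Lemma~\ref{lem:birkhoff}) and an inequality from linear algebra
(Proposition~\ref{prop:signs}).

\begin{notations}
Throughout,
\[
\cP=\{p\in\R^m \mid \ell_i(p)>0 \text{ for } 1\leq i\leq n\}
\]
is a non-empty bounded open polytope, where $\ell_i(p)=\ip{a_i}{p}+b_i$ and $|a_i|=1$.
For $p,q\in\cP$ we put
\[
w_i(p,q):=\ln\ell_i(q)-\ln\ell_i(p)
\quad\text{and}\quad
\delta(p,q):=\sum_{i=1}^n|w_i(p,q)| .
\]
\end{notations}

Since $\cP$ contains no half-line,
\begin{equation}\label{eq:bounded}
\min_i\,\ip{a_i}{v}<0<\max_i\,\ip{a_i}{v}\quad\text{for every } v\neq0 .
\end{equation}

The equality in the next lemma is Birkhoff's formula \cite{Bir57}.

\begin{lemma}\label{lem:birkhoff}
For all $p,q\in\cP$ we have $2\dP(p,q)=\max_i w_i(p,q)-\min_i w_i(p,q)$, and
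\[
2\dP(p,q)\leq\delta(p,q)\leq 2n\,\dP(p,q).
\]
\end{lemma}

\begin{proof}
Assume $v:=q-p\neq0$, and set $r_i:=\ip{a_i}{v}/\ell_i(p)$. Then
$\ell_i(p+tv)=\ell_i(p)(1+tr_i)$, so $w_i=\ln(1+r_i)$. By \eqref{eq:bounded}, the largest
$r_i$ is a number $r_+>0$ and the smallest is a number $r_-<0$. The line $t\mapsto p+tv$
therefore leaves $\cP$ at $p'=p-v/r_+$ and $q'=p-v/r_-$, whence
\[
\frac{|q-p'|}{|p-p'|}=1+r_+
\quad\text{and}\quad
\frac{|q-q'|}{|p-q'|}=1+r_- .
\]
This is the required equality. As $\min_i w_i<0<\max_i w_i$, the number $2\dP(p,q)$ is the
sum of two of the $|w_i|$ and is at least as large as each $|w_i|$. The inequalities follow.
\end{proof}

\begin{definition}
The \emph{sign pattern} of a vector $v\in\R^m$ is
\[
\sigma(v):=(\sgn\ip{a_1}{v},\dots,\sgn\ip{a_n}{v})\in\{-1,0,1\}^n .
\]
\end{definition}

\begin{proposition}\label{prop:signs}
There is a constant $c=c(a_1,\dots,a_n)>0$ such that
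\[
\Bigl|\sum_{i=1}^n w_ia_i\Bigr|\geq c\sum_{i=1}^n|w_i|
\]
whenever $(\sgn w_1,\dots,\sgn w_n)$ is the sign pattern of a non-zero vector of $\R^m$.
\end{proposition}

\begin{proof}
There are at most $3^n$ sign patterns, so some finite set $U$ of unit vectors realizes the
patterns of all non-zero vectors. Let $c$ be the smallest non-zero number of the form
$|\ip{a_i}{u}|$ with $1\leq i\leq n$ and $u\in U$.

Given $w$, take $u\in U$ with $\sgn\ip{a_i}{u}=\sgn w_i$ for all $i$. Then
$w_i\ip{a_i}{u}\geq c|w_i|$ for all $i$, and so
\[
\Bigl|\sum_i w_ia_i\Bigr|\geq\Bigl\langle\sum_i w_ia_i\,,\,u\Bigr\rangle
\geq c\sum_i|w_i| . \qedhere
\]
\end{proof}

\section{Lipschitz equivalence to Euclidean space}

Consider Bernig's map
\[
\Psi:\cP\longrightarrow\R^m,\qquad \Psi(p):=\sum_{i=1}^n\ln(\ell_i(p))\,a_i ,
\]
and let $c$ be the constant of Proposition~\ref{prop:signs}. The case $m=2$ of the
following statement is the Lipschitz equivalence of polygons to the Euclidean plane.

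\begin{theorem}\label{thm:main}
The map $\Psi$ has two properties.
\begin{enumerate}
\item For all $p,q\in\cP$,
\[
2c\,\dP(p,q)\leq|\Psi(q)-\Psi(p)|\leq 2n\,\dP(p,q).
\]
\item It is a smooth diffeomorphism from $\cP$ onto $\R^m$.
\end{enumerate}
In particular, $(\cP,\dP)$ is Lipschitz equivalent to Euclidean $m$-space.
\end{theorem}

\begin{proof}~

$\bullet$ \textsf{Point~(1):}
Let $p\neq q$. We have $\Psi(q)-\Psi(p)=\sum_i w_i(p,q)\,a_i$. Because the logarithm is
increasing, $w_i(p,q)$ has the sign of $\ell_i(q)-\ell_i(p)=\ip{a_i}{q-p}$.
Proposition~\ref{prop:signs} and the triangle inequality thus give
\begin{equation}\label{eq:main}
c\,\delta(p,q)\leq|\Psi(q)-\Psi(p)|\leq\delta(p,q),
\end{equation}
and Lemma~\ref{lem:birkhoff} concludes.

\medskip

$\bullet$ \textsf{Point~(2):}
The map $\Psi$ is smooth, and it is injective by point~(1). Its differential is invertible
at every point, since by \eqref{eq:bounded}
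\begin{equation}\label{eq:positive}
\ip{T_p\Psi\cdot v}{v}=\sum_{i=1}^n\frac{\ip{a_i}{v}^2}{\ell_i(p)}>0
\quad\text{for } v\neq0 .
\end{equation}
By the inverse function theorem, it remains to see that $\Psi$ is onto.

Fix $z\in\R^m$ and $p_0\in\cP$. When $p$ tends to a point of $\partial\cP$, some
$\ell_i(p)$ tends to $0$, so $\delta(p_0,p)\to\infty$ and, by \eqref{eq:main},
$|\Psi(p)|\to\infty$. As $\overline{\cP}$ is compact, the function $|\Psi-z|^2$ attains its
minimum at some $p\in\cP$. Its derivative at $p$ in the direction $v:=\Psi(p)-z$ is
$2\ip{T_p\Psi\cdot v}{v}$ and must vanish. By \eqref{eq:positive} we get $v=0$, that is,
$\Psi(p)=z$.
\end{proof}

\begin{remark*}
For an $n$-sided polygon one may take $c=\sin(\theta/2)$, where $\theta\in(0,\pi/2]$ is the
least angle between the directions of two non-parallel sides. Indeed, the lines $a_i^\perp$
cut the plane into sectors of aperture at least $\theta$. Given $v\neq0$, let $u$ be the unit
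bisector of a closed sector containing $v$. Then $|\ip{a_i}{u}|\geq\sin(\theta/2)$ for
all $i$, and $\ip{a_i}{u}$ has the sign of $\ip{a_i}{v}$ whenever the latter is non-zero.
This is all that the proof of Proposition~\ref{prop:signs} requires of $u$. The ratio of the
two constants in point~(1) is then $n/\sin(\theta/2)$, whatever the lengths of the sides.
\end{remark*}

\bigskip

The proof of the Lipschitz equivalence is now complete. We turn to the particular map
of \cite{CVV08}.

Let $m=2$ and $0\in\cP$. Number the vertices $v_1,\dots,v_n$ cyclically, with indices
modulo $n$, and let $\ell_k$ be the function vanishing on the side $[v_k,v_{k+1}]$. Put
\[
S_k:=\R_+v_k+\R_+v_{k+1}\quad\text{and}\quad\Delta_k:=S_k\cap\cP .
\]
Let $L_k$ be the linear map sending $v_k$ to $(1,-1)$ and $v_{k+1}$ to $(1,1)$. Then
$L_k(\Delta_k)=\{(x,y)\mid |y|\leq x<1\}$ and $L_k(S_k)=\{(X,Y)\mid |Y|\leq X\}$.
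With $\Phi(x,y):=(\atanh x,\atanh y)$, the map $f_k:=L_k^{-1}\circ\Phi\circ L_k$ is a smooth
diffeomorphism from an open parallelogram containing $\Delta_k$ onto $\R^2$.

\begin{theorem}[{\cite[Theorem~3.1]{CVV08}}]\label{thm:piecewise}
There is a map $f:\cP\to\R^2$ equal to $f_k$ on each $\Delta_k$, and
\begin{enumerate}
\item $f$ is a homeomorphism;
\item $f$ restricts to a smooth diffeomorphism from $\cP\smallsetminus\bigcup_k[0,1)v_k$
onto $\R^2\smallsetminus\bigcup_k\R_+v_k$;
\item $f$ is bi-Lipschitz from $(\cP,\dP)$ to the Euclidean plane.
\end{enumerate}
\end{theorem}

(The source uses the $\ell^1$-norm on the target, which only changes the constant, and it
writes $\R v_k$ for the half-lines $\R_+v_k$.)

The proof uses one estimate, on the infinitesimal form of $\delta$, namely
\[
N(p,v):=\sum_{i=1}^n\frac{|\ip{a_i}{v}|}{\ell_i(p)} .
\]
We write $A\lesssim B$ if $A\leq KB$ for a constant $K$ depending only on $\cP$, and
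$A\asymp B$ if $A\lesssim B\lesssim A$.

\begin{lemma}\label{lem:local}
For $p\in\Delta_k$ and $v\in\R^2$, we have $|T_pf_k\cdot v|\asymp N(p,v)$.
\end{lemma}

\begin{proof}
Use the coordinates $(x,y)=L_k(p)$ and $(\lambda,\mu)=L_k(v)$. Exchanging the roles of the
two ends of the side $[v_k,v_{k+1}]$ if necessary, we may assume $0\leq y\leq x<1$. Then
\[
|T_pf_k\cdot v|\asymp\frac{|\lambda|}{1-x^2}+\frac{|\mu|}{1-y^2}
\asymp M:=\frac{|\lambda|}{1-x}+\frac{|\mu|}{1-y}.
\]
Since $\ell_k$ is a positive multiple of $1-x$, the $k$-th term of $N$ is $|\lambda|/(1-x)$.

For $i\neq k$, the function $\ell_i$ is positive at $(0,0)$ and $(1,0)$, and non-negative at
$(1,1)$. The barycentric coordinates of $(x,y)$ with respect to these three points are
$1-x$, $x-y$ and $y$, so $\ell_i(p)\gtrsim 1-y$. The $i$-th term of $N$ is therefore
$\lesssim(|\lambda|+|\mu|)/(1-y)\leq M$. This proves $N\lesssim M$.

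Conversely, the pairs $(\ell_k,\ell_{k+1})$ and $(1-x,1-y)$ are two bases of the space of
affine functions vanishing at $v_{k+1}$. Hence
\[
|\mu|\lesssim|\ip{a_k}{v}|+|\ip{a_{k+1}}{v}|\leq(\ell_k(p)+\ell_{k+1}(p))\,N
\]
and $\ell_k(p)+\ell_{k+1}(p)\lesssim(1-x)+(1-y)\leq2(1-y)$. So $|\mu|/(1-y)\lesssim N$, and
$M\lesssim N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:piecewise}]~

$\bullet$ \textsf{Points~(1) and~(2):}
Since $\atanh$ is an odd increasing bijection from $(-1,1)$ onto $\R$, the map $f_k$ sends
$\Delta_k$ onto $S_k$, and the interior of the former onto that of the latter. Moreover,
$f_{k-1}(sv_k)=f_k(sv_k)=\atanh(s)\,v_k$ for $0\leq s<1$. So the $f_k$ glue along the
finite closed cover $(\Delta_k)$ of $\cP$, and their inverses glue along the cover $(S_k)$
of $\R^2$. Both points follow.

\medskip

$\bullet$ \textsf{Point~(3):}
For a piecewise smooth path $\gamma$ from $p$ to $q$ in $\cP$, we have
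$N(\gamma,\gamma')=\sum_i|(\ln\ell_i\circ\gamma)'|$. Thus
\[
\delta(p,q)\leq\int N(\gamma,\gamma'),
\]
with equality for the segment $[p,q]$, along which each $\ell_i$ is monotone.

By convexity, $[p,q]$ splits into finitely many segments, each lying in some $\Delta_k$.
Integrating Lemma~\ref{lem:local} along them gives $|f(q)-f(p)|\lesssim\delta(p,q)$.
In the same way, $[f(p),f(q)]$ splits into finitely many segments, each lying in some $S_k$,
and integrating along their preimages gives $\delta(p,q)\lesssim|f(q)-f(p)|$.
Finally, $\delta\asymp\dP$ by Lemma~\ref{lem:birkhoff}.
\end{proof}

\end{document}
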